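\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tors}{\mathrm{tors}}

\title{Massey products and multiplicative smooth cohomology theories}
\author{Claude}
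\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide which multiplicative cohomology theories have a multiplicative smooth (differential) extension. There is a single obstruction class of Hochschild type. If it vanishes, the extensions are classified by a second Hochschild group. We assume neither Landweber exactness, nor evenness, nor finiteness, nor any coherence of the product.

For a commutative ring spectrum the obstruction is the universal triple Massey product of the realification, reduced modulo integral classes. It can be non-zero, for example for $H^*(X\times -;\Z)$ with $X$ a Heisenberg manifold of Euler number at least two. A second theory has no multiplicative extension even if differential graded coefficients are admitted.

We also show that on compact manifolds every cohomology theory has, up to isomorphism, exactly one smooth extension with integration.
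\end{abstract}

\maketitle

\section{Introduction}

A smooth extension $\hat E$ of a generalized cohomology theory $E$ combines $E$-cohomology classes of a manifold with closed forms representing their real images. The first example was the ring of differential characters of Cheeger and Simons \cite{CS}. Hopkins and Singer \cite{HS} showed that every cohomology theory has a smooth extension with values in graded groups. The present paper is about lifting a product of $E$ to $\hat E$.

We know of three general existence results. Bunke, Schick, Schr\"oder and Wiethaup \cite{BSSW} constructed a multiplicative extension of $MU$ and deduced one for every Landweber exact theory. Upmeier \cite{Up} treated all rationally even theories. Bunke \cite{Bu} treated commutative, i.e.\ $E_\infty$, ring spectra, using forms with coefficients in a differential graded model of $E\wedge H\R$; see also \cite{BG}. His construction gives the coefficients $E^*\otimes\R$ of \cite{BSSW} if this model is formal.

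The general uniqueness theorems are due to Bunke and Schick \cite{BS}. They require $E$ to be rationally even. On compact manifolds, where the extensions of Landweber exact theories are defined, they also require each coefficient group to be finitely generated. For uniqueness results based on the hexagon diagram see \cite{SS}, \cite{Ma} and \cite{Hu}.

One would like to remove all these hypotheses and prove that every multiplicative cohomology theory has a unique multiplicative smooth extension. We show that the additive part of this statement is true (Theorem \ref{additive}). The multiplicative part is false, for existence as well as for uniqueness. Theorem \ref{main} replaces it by a necessary and sufficient condition and a classification, valid for every multiplicative cohomology theory.

For commutative ring spectra the condition says that the universal triple Massey product is integral up to a coboundary. Higher Massey products play no role, and formality is not necessary. The counterexamples in Theorem \ref{counter} are elementary. They show that unrestricted formulations of the existence of products, like the one in \cite[Section 4.1]{FR}, must be read with an additional hypothesis.

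Several of our tools are borrowed. The model for $\hat E$ is that of Hopkins and Singer, in the form given to it by Bunke and Gepner \cite{BG}. Comparing extensions by means of $\Ext$-groups is in the spirit of \cite{Ma}. The vanishing result which we need comes from the theory of phantom maps \cite{ChS}. Measuring associativity by Hochschild cochains is classical deformation theory \cite{Ge}, and the universal Massey product goes back to \cite{Ka}; see also \cite{BKS}.

As in \cite{BSSW} we work with compact manifolds. The main theorems carry over to all manifolds if $E^*$ is countable. We do not treat uncountable coefficients on non-compact manifolds, and the only push-forward which we consider is the one along $S^1$.

In Section \ref{results} we recall the axioms, state the theorems and draw some consequences, in particular for Landweber exact theories. In Section \ref{stable} we prove the uniqueness of the additive structure and calculate groups of stable operations. In Section \ref{products} we construct the obstruction class and prove the main theorem. Section \ref{examples} contains the counterexamples.

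\section{Smooth extensions and the obstruction to products}\label{results}

\subsection{Smooth extensions}

\subsubsection{}
Outside Subsection \ref{noncompact} all manifolds are compact. We allow corners in order to have products. Up to homotopy, manifolds and smooth maps are the same as finite $CW$-complexes and continuous maps. We can therefore evaluate homotopy invariant functors on finite complexes. Gradings are cohomological, $|x|$ denotes the degree of $x$, and $E^*:=\pi_{-*}E$.

Let $A$ be a cochain complex of real vector spaces with cohomology $V$ and Eilenberg--MacLane spectrum $HA$. Homotopy classes of maps $F\to HA$ correspond bijectively to homomorphisms $F^*\to V$. The complex $\Omega(M,A):=A\otimes_\R\Omega(M)$ calculates $H^*(M,V)$. A \emph{datum} is a triple $(E,A,c)$, where $E$ is a spectrum and $c\colon E\to HA$ is a map.

\begin{ddd}
A smooth extension of $(E,A,c)$ is a contravariant functor $\hat E$ from manifolds to graded abelian groups with natural homomorphisms
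\begin{gather*}
R\colon\hat E^k(M)\to\Omega^k_{d=0}(M,A),\qquad I\colon \hat E^k(M)\to E^k(M),\\
a\colon\Omega^{k-1}(M,A)/\im(d)\to\hat E^k(M),
\end{gather*}
such that $[Rx]=c(Ix)$, $R\circ a=d$, and
$$E^{k-1}(M)\xrightarrow{c}\Omega^{k-1}(M,A)/\im(d)\xrightarrow{a}\hat E^k(M)\xrightarrow{I}E^k(M)\to0$$
is exact. Isomorphisms are required to commute with $R$, $I$ and $a$.
\end{ddd}

If the differential of $A$ vanishes, this is the definition of \cite{BSSW}. General complexes $A$ are used in \cite{Bu}. The \emph{canonical datum} of $E$ has $A=V=E^*\otimes\R$, and $c$ is the realification. By a smooth extension of $E$ we mean one of the canonical datum.

\subsubsection{}
We call a datum \emph{multiplicative} if the following holds. The complex $A$ is a commutative differential graded algebra. The spectrum $E$ has a unit and a map $\mu\colon E\wedge E\to E$ which turn all $E^*(M)$ into graded commutative rings. The maps $c\colon E^*(M)\to H^*(M,V)$ are ring homomorphisms. By Adams' representability theorem \cite{Ad} this covers all multiplicative cohomology theories on finite complexes.

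\begin{ddd}
A product on a smooth extension of a multiplicative datum is a natural bi-additive pairing $\cup$ of degree zero for which $I$ and $R$ are multiplicative. A multiplicative smooth extension is one with an associative, graded commutative and unital product.
\end{ddd}

The usual axiom $a(\omega)\cup x=a(\omega\wedge Rx)$ is automatic by Lemma \ref{basic}. So is the unitality of $I$ and $R$, see \ref{proofmain}.

\subsubsection{}
Let $S^1=\R/\Z$ with coordinate $t$. Let $p\colon M\times S^1\to M$ be the projection and $i\colon M\to M\times S^1$ the inclusion at $0$. For a cohomology class $x$ on $M$ we write $\sigma x:=x\times e$, where $e$ is the generator of the reduced stable cohomotopy of $S^1$ in degree one. For a form we set $\sigma\omega:=p^*\omega\wedge dt$. On classes and on forms we have the integration $\int$ over $S^1$, normalized by $\int\sigma=\mathrm{id}$ and $\int p^*=0$.

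An \emph{integration} on $\hat E$ is a natural homomorphism $\int\colon\hat E^{k+1}(M\times S^1)\to\hat E^k(M)$ which commutes with $R$, $I$, $a$ and satisfies $\int p^*=0$. The further axiom of \cite{BS}, that the reflection of $S^1$ changes the sign of $\int$, follows by Lemma \ref{susp}.

\subsection{The main results}

\subsubsection{}
For a datum $(E,A,c)$ we put
$$J^k(M):=H^{k-1}(M,V)/c(E^{k-1}(M))\ .$$

\begin{ddd}
We let $\cC^n$ be the group of natural multi-additive operations $\phi\colon E^*(M)\times\dots\times E^*(M)\to J^*(M)$ of degree zero in $n$ variables which are stable in the sense that for all $j$
$$\phi(p^*x_1,\dots,\sigma x_j,\dots,p^*x_n)=(-1)^{|x_{j+1}|+\dots+|x_n|}\,\sigma\phi(x_1,\dots,x_n)\ .$$
\end{ddd}

\begin{theorem}\label{additive}
Every datum has a smooth extension with integration. Any two are isomorphic by an isomorphism which preserves the integration. The group of such automorphisms is $\cC^1$.
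\end{theorem}

The existence is due to \cite{HS}. The new point is uniqueness without any assumption on $E$.

\subsubsection{}
Let the datum be multiplicative. Then $J^*(M)$ is a graded symmetric $E^*(M)$-bimodule, with $[\alpha]\cdot x=[\alpha\, c(x)]$ and $x\cdot[\alpha]=(-1)^{|x|}[c(x)\,\alpha]$. For $\gamma\in\cC^1$ and $\beta\in\cC^2$ we define
\begin{align*}
\delta\gamma(x,y)&:=x\cdot\gamma(y)-\gamma(xy)+\gamma(x)\cdot y\ ,\\
\delta\beta(x,y,z)&:=x\cdot\beta(y,z)-\beta(xy,z)+\beta(x,yz)-\beta(x,y)\cdot z\ ,\\
\beta^\tau(x,y)&:=(-1)^{|x||y|}\beta(y,x)\ .
\end{align*}
These operations are again stable, and we set
\begin{align*}
\cH&:=\{\beta\in\cC^2\mid\delta\beta=0,\ \beta^\tau=\beta\}/\delta\cC^1\ ,\\
\cO&:=(\cC^3\oplus\cC^2)/\{(\delta\beta,\beta^\tau-\beta)\mid\beta\in\cC^2\}\ .
\end{align*}
In \ref{homotopical} we obtain from $\mu$ and $c$ two maps of spectra, an associator $E\wedge E\wedge E\to\fib(c)$ and a commutator $E\wedge E\to\fib(c)$. The operations which they induce represent a class $o(E,A,c)\in\cO$ which is independent of all choices.

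\begin{theorem}\label{main}
Let $(E,A,c)$ be a multiplicative datum.
\begin{enumerate}
\item It has a multiplicative smooth extension if and only if $o(E,A,c)=0$.
\item In this case $\cH$ acts freely and transitively on the set of isomorphism classes of multiplicative smooth extensions.
\item Every multiplicative smooth extension has an integration which satisfies $\int(p^*x\cup y)=x\cup\int y$.
\end{enumerate}
\end{theorem}

The third assertion shows that the obstruction to an integration introduced in \cite[Section 4]{BS} always vanishes.

\subsubsection{}\label{mthree}
A real multilinear map $\psi\colon V^{\otimes n}\to V$ of degree $-1$ extends to $H^*(M,V)=V\otimes H^*(M,\R)$ by the Koszul rule. It thus induces an operation
$$\bar\psi\in\cC^n\ ,\qquad \bar\psi(x_1,\dots,x_n):=[\psi(cx_1,\dots,cx_n)]\ .$$
For $n=2$ we have $\delta\bar\psi=\overline{\delta\psi}$ and $\bar\psi^\tau=\overline{\psi^\tau}$, where
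$$\delta\psi(x,y,z):=(-1)^{|x|}x\psi(y,z)-\psi(xy,z)+\psi(x,yz)-\psi(x,y)z\ .$$

Let $B$ be a commutative differential graded algebra over $\R$ with cohomology $V$. Choose a linear map $f_1\colon V\to B$ which picks representing cocycles. Choose further a graded symmetric map $f_2\colon V\otimes V\to B$ of degree $-1$ with $df_2(x,y)=f_1(xy)-f_1(x)f_1(y)$. The \emph{universal triple Massey product} $m_3\colon V^{\otimes 3}\to V$ of $B$ sends $(x,y,z)$ to the class of the cocycle
\begin{equation}\label{m3}
f_2(x,y)f_1(z)+f_2(xy,z)-(-1)^{|x|}f_1(x)f_2(y,z)-f_2(x,yz)\ .
\end{equation}
If $E$ is a commutative ring spectrum, then $E\wedge H\R\simeq HB$ as commutative $H\R$-algebras for such an algebra $B$ \cite[Proposition 7.1.4.11]{Lu}.

\begin{theorem}\label{einfty}
The obstruction class of the canonical datum of a commutative ring spectrum is $[\bar m_3,0]$. In particular, a multiplicative smooth extension exists if $m_3=\delta\psi$ for a graded symmetric $\psi$.
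\end{theorem}

\subsubsection{}
For $n\ge1$ let $X_n$ be the Heisenberg manifold, i.e.\ the oriented circle bundle over the two-torus with Euler number $n$.

\begin{theorem}\label{counter}
\begin{enumerate}
\item The theory $M\mapsto H^*(X_n\times M;\Z)$ has a multiplicative smooth extension if and only if $n=1$.
\item There is a homotopy commutative ring spectrum $E$ of finite type such that no multiplicative datum $(E,A,c)$ with injective $E^*\otimes\Q\to V$ has a multiplicative smooth extension.
\end{enumerate}
In both non-existence statements there is not even an associative product.
\end{theorem}

The theories in (1) are represented by commutative $H\Z$-algebras, so they are complex oriented. Hence Landweber exactness in \cite[Theorem 2.5]{BSSW} cannot be weakened to complex orientability. Their realifications are all equivalent and not formal. Part (2) shows that Bunke's theorem does not extend to homotopy commutative ring spectra.

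\subsection{Consequences}

\subsubsection{}
The following is the simplest situation in which all the groups above vanish.

\begin{kor}\label{gap}
Let $(E,A,c)$ be a multiplicative datum. Assume that $V^{j+k+l-1}=0$ whenever none of $E^j$, $E^k$, $E^l$ is a torsion group. Then there is a multiplicative smooth extension, and it is unique up to unique isomorphism. This applies to the canonical datum of every rationally even theory.
\end{kor}

\begin{proof}
If $1\in E^0$ is torsion, then $V=0$. Otherwise we may take $l=0$, or $k=l=0$, in the hypothesis. In both cases Lemma \ref{vanish} gives $\cC^1=\cC^2=\cC^3=0$, and moreover $V^{-1}=0$. Existence and uniqueness follow from Theorem \ref{main}. Since $V^{-1}=0$, the class $\hat e$ of \ref{proofmain} is unique. Every automorphism therefore preserves the associated integration, and it is trivial by Theorem \ref{additive}.
\end{proof}

In the rationally even case the existence statement is Upmeier's theorem. Uniqueness was known on compact manifolds for finitely generated coefficient groups. Without this restriction we get:

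\begin{kor}
Let $\Lambda$ be an evenly graded Landweber exact $MU^*$-algebra. Then the extension $\widehat{MU}(-)\otimes_{MU^*}\Lambda$ of \cite{BSSW} is, up to unique isomorphism, the only multiplicative smooth extension of $MU^*(-)\otimes_{MU^*}\Lambda$. It is also the only smooth extension with integration.
\end{kor}

This includes the Landweber exact elliptic theories and the Johnson--Wilson and Lubin--Tate theories.

\subsubsection{}
For theories like $H^*(X\times-;\Z)$ with a finite complex $X$ the criterion reduces to linear algebra.

\begin{kor}
Let $E$ be a commutative ring spectrum whose underlying spectrum is a wedge of Eilenberg--MacLane spectra. Assume that all $E^k$ are finitely generated, and let $L:=E^*/\tors\subset V$. Then $E$ has a multiplicative smooth extension if and only if there is a map $\psi\colon V\otimes V\to V$ of degree $-1$ with
$$(m_3-\delta\psi)(L,L,L)\subseteq L\qquad\text{and}\qquad(\psi^\tau-\psi)(L,L)\subseteq L\ .$$
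\end{kor}

\begin{proof}
Combine Theorems \ref{main} and \ref{einfty} with Lemma \ref{lattice}.
\end{proof}

\subsubsection{}
The group $\cH$ can be non-zero as well. Take $X=S^2\vee S^3$, with generators $x$ and $w$ of degrees $2$ and $3$. Here $m_3=0$. For $\lambda\in\R$ let $\psi(x,x):=\lambda w$, and let $\psi$ vanish on all other pairs from the basis $1,x,w$. Then $\bar\psi$ is a symmetric cocycle. Every $\gamma\in\cC^1$ has $\delta\gamma(x,x)=0$, since $x^2=0$ and $J^2(*)=0$. Hence $\R/\Z$ embeds into $\cH$, and $H^*(X\times-;\Z)$ has uncountably many non-isomorphic multiplicative smooth extensions.

\section{Stable operations and the additive structure}\label{stable}

\subsection{First consequences of the axioms}

\subsubsection{}
We call a class \emph{flat} if it lies in the kernel of $R$. On $[0,1]\times M$ we write $\int_0^1(dt\wedge\omega_t+\eta_t):=\int_0^1\omega_t\,dt$, where $\omega_t$ and $\eta_t$ do not involve $dt$. The second assertion below is the well-known homotopy formula.

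\begin{lem}\label{basic}
Let $\hat E$ be a smooth extension.
\begin{enumerate}
\item The image of $(I,R)$ consists of all pairs $(x,\omega)$ with $c(x)=[\omega]$. The map $a$ identifies $J$ with the kernel of $(I,R)$.
\item For $x\in\hat E([0,1]\times M)$ we have $i_1^*x-i_0^*x=a(\int_0^1Rx)$.
\item Every product satisfies
\begin{equation}\label{arule}
a(\omega)\cup x=a(\omega\wedge Rx)\ ,\qquad x\cup a(\omega)=(-1)^{|x|}a(Rx\wedge\omega)\ .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is immediate from the exact sequence and $R\circ a=d$. For the second, write $x=\pr^*i_0^*x+a(\omega)$. Then $\int_0^1Rx=\int_0^1d\omega$, and this equals $i_1^*\omega-i_0^*\omega$ modulo exact forms. For the third, apply (2) to $a(t\omega)\cup\pr^*x$ and to $\pr^*x\cup a(t\omega)$. Both classes vanish at $t=0$.
\end{proof}

The proof of (3) applies equally to pairings between extensions of different data.

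\subsubsection{}
A \emph{suspension} on $\hat E$ is a natural homomorphism $\sigma\colon\hat E^k(M)\to\hat E^{k+1}(M\times S^1)$ which commutes with $R$, $I$, $a$ and satisfies $i^*\sigma=0$.

\begin{lem}\label{susp}
The relation $\int\sigma=\mathrm{id}$ defines a bijection between integrations and suspensions. The reflection $r$ of $S^1$ satisfies $r^*\sigma=-\sigma$ and $\int r^*=-\int$.
\end{lem}

\begin{proof}
The map $(i^*,\int)\colon J^{k+1}(M\times S^1)\to J^{k+1}(M)\oplus J^k(M)$ is an isomorphism. Given an integration and a class $x$, Lemma \ref{basic} thus shows that there is a unique $y$ with $Iy=\sigma Ix$, $Ry=\sigma Rx$, $i^*y=0$ and $\int y=x$. By uniqueness, $\sigma x:=y$ is a suspension.

Given a suspension, every class on $M\times S^1$ can be written as
\begin{equation}\label{decomp}
y=p^*x_0+\sigma x_1+a(\omega)\ ,
\end{equation}
and we must set $\int y:=x_1+a(\int\omega)$. Suppose that $y=0$. Then $Ix_j=0$, so that $x_j=a(\omega_j)$, and $p^*\omega_0+\sigma\omega_1+\omega$ is closed with class in $\im(c)$. The same holds for its integral $\omega_1+\int\omega$. Hence $\int$ is well defined. It is an integration, and the two constructions are inverse to each other.

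Let $m,p_1,p_2\colon M\times S^1\times S^1\to M\times S^1$ be given by the addition and the two projections. The class $w:=m^*\sigma x-p_1^*\sigma x-p_2^*\sigma x$ is flat and vanishes on both axes. Flat classes form a homotopy invariant functor. The restriction of $w$ to $M\times(S^1\vee S^1)$ is zero, because classes in $E$ and in $J$ of this complex are detected on its two pieces. The loop $t\mapsto(t,-t)$ is homotopic to a loop in $S^1\vee S^1$. Pulling back $w$ along it gives $\sigma x+r^*\sigma x=0$. Now \eqref{decomp} implies $\int r^*=-\int$.
\end{proof}

\subsection{Uniqueness of the additive structure}

\subsubsection{}
Let $\mathcal F$ be the homotopy category of finite spectra. Let $\mathcal A$ be the abelian category of additive contravariant functors from $\mathcal F$ to abelian groups. A spectrum $Y$ defines an object $h_Y:=[-,Y]$ of $\mathcal A$. If $P$ is a retract of a wedge of finite spectra, then $h_P$ is projective and $\Hom(h_P,h_Y)=[P,Y]$, by the Yoneda lemma.

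We use the following theorem \cite[Proposition 4.8 and its proof]{ChS}: every spectrum $E$ lies in a cofibre sequence $P_1\to P_0\to E$, where $P_0$ and $P_1$ are retracts of wedges of finite spectra and
$$0\to h_{P_1}\to h_{P_0}\to h_E\to0$$
is exact. We view $J$ as the cokernel of $h_{\Sigma^{-1}E}\to h_{\Sigma^{-1}HA}$.

\begin{lem}\label{ext}
We have $\Ext^1_{\mathcal A}(h_E,J)=0$.
\end{lem}

\begin{proof}
A morphism $h_{P_1}\to J$ lifts to a map of spectra $P_1\to\Sigma^{-1}HA$. This is the same as a homomorphism $P_1^*\to V$ of degree $-1$. Since $P_1^*\to P_0^*$ is injective and $V$ is divisible, it extends to $P_0$. Hence $\Hom(h_{P_0},J)\to\Hom(h_{P_1},J)$ is onto.
\end{proof}

\subsubsection{}
We now prove Theorem \ref{additive}, except for the existence, which is recalled in \ref{model}. By Lemma \ref{susp} we may work with suspensions. Given two extensions $\hat E$ and $\hat E'$ with suspensions, put
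$$D^k(M):=\frac{\{(x,x')\in\hat E^k(M)\oplus\hat E'^k(M)\mid Ix=I'x',\ Rx=R'x'\}}{\{(a(\omega),a'(\omega))\mid\omega\in\Omega^{k-1}(M,A)\}}\ .$$
The maps $\alpha\mapsto[0,a'(\alpha)]$ and $[x,x']\mapsto Ix$ form an exact sequence
\begin{equation}\label{diff}
0\to J\to D\to E\to0
\end{equation}
which is compatible with $\sigma$. The functor $D$ is homotopy invariant by Lemma \ref{basic}(2).

We pass to the reduced groups of pointed finite complexes. For $G=J$ and $G=E$ we have $\tilde G(X\vee Y)\cong\tilde G(X)\oplus\tilde G(Y)$, and the sequence
$$0\to\tilde G(X\wedge S^1)\to\tilde G(X\times S^1)\to\tilde G(X\vee S^1)\to0$$
is exact. Indeed, both functors are additive functors on $\mathcal F$, where the underlying cofibre sequence splits. By \eqref{diff} the same two properties hold for $G=D$. Consequently $\sigma$ induces a natural map $\tilde D^k(X)\to\tilde D^{k+1}(X\wedge S^1)$. It is an isomorphism by the five lemma.

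It follows that $\Sigma^{-k}X\mapsto\tilde D^k(X)$ is a functor on the Spanier--Whitehead category $\mathcal F$. It preserves finite sums and is therefore additive. So \eqref{diff} is an exact sequence in $\mathcal A$, and it splits by Lemma \ref{ext}. We obtain a natural additive section $s\colon E^*(M)\to D^*(M)$ which commutes with $\sigma$.

For $x\in\hat E(M)$ there is a unique $\Phi(x)\in\hat E'(M)$ with $[x,\Phi(x)]=s(Ix)$. The map $\Phi$ is natural and additive, and it commutes with $R$, $I$, $a$ and $\sigma$. By the five lemma it is an isomorphism.

Finally, let $\Phi$ be an automorphism. Then $\Phi-\mathrm{id}$ vanishes on $\im(a)$ and takes values in $a(J)$. So $\Phi(x)=x+a(\gamma(Ix))$ for a unique natural additive operation $\gamma$, and $\Phi$ commutes with $\sigma$ exactly if $\gamma\in\cC^1$. \qed

\subsection{Calculation of stable operations}

\subsubsection{}\label{test}
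We regard $x\in E^k(M)$ as a map of spectra $\Sigma^{-k}M_+\to E$. Let $g_1,\dots,g_s\in\pi_*E$, and consider the resulting map from the wedge of $\Sigma^{-k}M_+$ and $s$ spheres to $E$. Its kernel on rational homotopy is finite-dimensional. It has a basis consisting of integral classes which map to zero in $\pi_*E$. We attach cells along these classes and extend the map.

In this way $x$ and the $g_j$ factor through a map $y\colon Y\to E$, where $Y$ is finite and $y$ is injective on $\pi_*\otimes\Q=H_*(-;\Q)$. The rational image of $y$ is spanned by that of $x$ and by the $g_j$. We call $y$ a \emph{test map} for $x$.

Let $\phi\in\cC^n$, and let $y_j$ be a test map for $x_j\in E^{k_j}(M)$. For large $r_j$ we can write $Y_j=\Sigma^{-r_j}W_j$ with a pointed finite complex $W_j$, so that $y_j\in\tilde E^{r_j}(W_j)$. We can also assume that $\sigma^{r_j-k_j}x_j$ is the pull-back of $y_j$ along a map $M\times(S^1)^{r_j-k_j}\to W_j$.

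By multi-additivity the class $\phi(\pr_1^*y_1,\dots,\pr_n^*y_n)$ on $W_1\times\dots\times W_n$ vanishes on every subproduct in which one factor is the base point. It therefore is an element
\begin{equation}\label{univ}
\phi_y\in\tilde J^{r_1+\dots+r_n}(W_1\wedge\dots\wedge W_n)
\end{equation}
of the top summand in the stable splitting of the product. By stability, an iterated suspension of $\phi(x_1,\dots,x_n)$ is, up to sign, a pull-back of $\phi_y$. Since $\sigma$ is injective on $J$, the vanishing of $\phi_y$ implies that of $\phi(x_1,\dots,x_n)$.

\begin{lem}\label{vanish}
If there is no non-zero homomorphism $(E^*)^{\otimes n}\to V$ of degree $-1$, then $\cC^n=0$.
\end{lem}

\begin{proof}
The group in \eqref{univ} is a quotient of the group of homomorphisms $\bigotimes_j(Y_j^*\otimes\Q)\to V$ of degree $-1$. Every such homomorphism extends to $(E^*\otimes\Q)^{\otimes n}$ and is therefore zero.
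\end{proof}

\subsubsection{}
For Eilenberg--MacLane spectra all stable operations are visible on the point.

\begin{lem}\label{lattice}
Let $E$ be a wedge of Eilenberg--MacLane spectra with finitely generated groups $E^k$. Consider the canonical datum and $L=E^*/\tors$. Then every $\phi\in\cC^n$ is of the form $\bar\psi$, and $\bar\psi=0$ if and only if $\psi(L,\dots,L)\subseteq L$.
\end{lem}

\begin{proof}
For a finite complex $W$ the image of $c$ is
$$\Hom(H_*(W;\Z),L)=L\otimes\big(H^*(W;\Z)/\tors\big)\ .$$
This implies the second assertion. It also identifies $J(W)$ with the group $\Hom(H_*(W;\Z)/\tors,V/L)$, up to the shift of degree.

On the point, $\phi$ is a homomorphism $(E^*)^{\otimes n}\to V/L$ of degree $-1$. It factors through $L^{\otimes n}$, because a torsion class has a rationally trivial test map. Since $L^{\otimes n}$ is free, it lifts to a map $\psi$ into $V$. After subtracting $\bar\psi$ we may assume that $\phi$ vanishes on the point.

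Given $x\in E^k(M)$, we choose the classes $g_j$ in \ref{test} to generate $\pi_mE$ for each of the finitely many $m$ with $H_m(\Sigma^{-k}M_+;\Q)\ne0$. The homomorphism $H_*(Y;\Z)/\tors\to L$ given by $c(y)$ is injective. Its source is concentrated in these degrees, and there the spheres already map onto $L$. So $H_*(Y;\Z)/\tors$ is spanned by spherical classes.

By the K\"unneth formula, $\phi_y$ is now determined by its restrictions to smash products of spheres. By stability these are, up to sign, suspensions of values of $\phi$ on the point. Hence $\phi_y=0$, and so $\phi=0$.
\end{proof}

\section{The construction of products}\label{products}

\subsection{A model for the smooth extension}

\subsubsection{}
Let $\Ch$ be the ordinary category of real cochain complexes. The functor $H$ from $\Ch$ to spectra is additive and lax symmetric monoidal. Data form an additive $\infty$-category $\cD$. A morphism from $\bF=(F,B,c_F)$ to $\bE=(E,A,c)$ consists of a map $f\colon F\to E$, a chain map $g\colon B\to A$ and a homotopy between $cf$ and $H(g)c_F$.

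Thus $\cD$ is a lax equalizer. By \cite[Proposition II.1.5 and Construction IV.2.1]{NS} it is symmetric monoidal, with $\bF\otimes\bE$ given by $F\wedge E$ and $B\otimes A$, and its mapping spaces give exact sequences
\begin{equation}\label{homs}
\begin{split}
[F,\Sigma^{-1}E]\xrightarrow{c}[F,\Sigma^{-1}HA]&\to[\bF,\bE]\\
&\to[F,E]\oplus\Ch(B,A)\to[F,HA]\ .
\end{split}
\end{equation}
The last map is $(f,g)\mapsto cf-H(g)c_F$. We will only use the homotopy category of $\cD$.

The de Rham equivalence $(HA)^M\simeq H\Omega(M,A)$ is natural in $M$, and it is an equivalence of lax symmetric monoidal functors of $A$ \cite[Proposition 6.73]{BG}. Hence
$$\bE\mapsto\bE^M:=(E^M,\Omega(M,A),c^M)$$
is a lax symmetric monoidal endofunctor of $\cD$ which is natural in $M$.

Let $\R[-k]$ be $\R$ placed in degree $k$, and let $\bS^{-k}$ be the datum formed by $S^{-k}$, $\R[-k]$ and the unit map. By \eqref{homs} an endomorphism of $\bS^{-k}$ is determined by its chain map. So the standard isomorphisms of complexes lift uniquely to isomorphisms $\bS^{-k-l}\cong\bS^{-k}\otimes\bS^{-l}$. These are associative, and they are commutative up to the sign $(-1)^{kl}$.

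\subsubsection{}\label{model}
We define
$$\hat E^k(M):=[\bS^{-k},\bE^M]\ ,$$
and we let $I$ and $R$ be the components $f$ and $g$ of a morphism.

Let $N_k$ be the acyclic complex $\R\xrightarrow{\cong}\R$ in degrees $k-1$ and $k$. Since $HN_k\simeq0$, the inclusion $\R[-k]\to N_k$ determines a morphism $\bS^{-k}\to(0,N_k,0)$. A form $\omega\in\Omega^{k-1}(M,A)$ is a chain map $N_k\to\Omega(M,A)$ and gives a morphism $(0,N_k,0)\to\bE^M$. We let $a(\omega)$ be the composition. Then $a$ is additive, $I\circ a=0$ and $R\circ a=d$.

The functor $H$ turns $\R[-k]\to N_k\to\R[-k+1]$ into a cofibre sequence. For closed $\omega$ the class $a(\omega)$ is therefore the image of $[\omega]$ under the second map of \eqref{homs}, up to a sign depending only on $k$. The axioms of a smooth extension now follow from the exactness of \eqref{homs}.

For the tensor unit $\bS^0$ we choose $\hat e\in[\bS^{-1},(\bS^0)^{S^1}]$ with $I\hat e=e$, $R\hat e=dt$ and $i^*\hat e=0$. The isomorphism $\bE\otimes\bS^0\cong\bE$ allows us to define $\sigma x:=x\times\hat e$. By \eqref{arule} this is a suspension. This completes the proof of Theorem \ref{additive}.

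\subsection{The obstruction class}

\subsubsection{}
Let the datum be multiplicative, and let $(\hat E,\sigma)$ be a smooth extension with suspension. We call a product \emph{stable} if
$$p^*x\cup\sigma y=\sigma(x\cup y)=(-1)^{|y|}\,\sigma x\cup p^*y\ .$$

\begin{lem}\label{torsor}
Stable products exist. The group $\cC^2$ acts freely and transitively on them by $x\cup_\beta y:=x\cup y+a(\beta(Ix,Iy))$.
\end{lem}

\begin{proof}
By Theorem \ref{additive} it suffices to prove the existence for the model of \ref{model}. Let $\mu_A$ be the multiplication of $A$. The maps $c\mu$ and $H(\mu_A)(c\wedge c)$ from $E\wedge E$ to $HA$ agree on $(E\wedge E)^*\otimes\Q=E^*\otimes E^*\otimes\Q$. So they are homotopic, and by \eqref{homs} the pair $(\mu,\mu_A)$ lifts to a morphism $\hat\mu\colon\bE\otimes\bE\to\bE$. We let $x\cup y$ be the composition
$$\bS^{-k-l}\cong\bS^{-k}\otimes\bS^{-l}\xrightarrow{x\otimes y}\bE^M\otimes\bE^M\to(\bE\otimes\bE)^M\xrightarrow{\hat\mu}\bE^M\ .$$
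This is a product. It is stable because $\sigma$ is the multiplication by a class of degree one of the tensor unit, and $(-)^M$ is lax symmetric monoidal.

The difference of two stable products is annihilated by $I$ and $R$. By \eqref{arule} it vanishes if one argument lies in $\im(a)$. So it has the form $a(\beta(Ix,Iy))$ for a unique $\beta\in\cC^2$. Conversely, every $\cup_\beta$ is a stable product.
\end{proof}

\subsubsection{}
In the same way, the associator and the commutator of a stable product are annihilated by $I$ and $R$, and by \eqref{arule} they vanish if one argument lies in $\im(a)$. There are thus unique $\theta\in\cC^3$ and $\kappa\in\cC^2$ with
\begin{align*}
(x\cup y)\cup z-x\cup(y\cup z)&=a(\theta(Ix,Iy,Iz))\ ,\\
x\cup y-(-1)^{|x||y|}y\cup x&=a(\kappa(Ix,Iy))\ .
\end{align*}
For $\alpha\in J$ the rules \eqref{arule} read $a(\alpha)\cup x=a(\alpha\cdot Ix)$ and $x\cup a(\alpha)=a(Ix\cdot\alpha)$. Inserting $\cup_\beta$ we find
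\begin{equation}\label{change}
(\theta_\beta,\kappa_\beta)=(\theta,\kappa)-(\delta\beta,\beta^\tau-\beta)\ .
\end{equation}

\begin{ddd}
We define $o(E,A,c):=[\theta,\kappa]\in\cO$.
\end{ddd}

By Lemma \ref{torsor} and \eqref{change} this class does not depend on the stable product. By Theorem \ref{additive} it does not depend on $(\hat E,\sigma)$.

\subsubsection{}\label{homotopical}
The class can be described without reference to forms. A homotopy class of morphisms $\bF\to\bE$ with zero chain map is the same as a homotopy class of maps $F\to\fib(c)$. It factors accordingly through the datum $(\fib(c),0,0)$. In particular, the flat classes in $\hat E^k(M)$ form the group $\fib(c)^k(M)$.

The morphisms $\hat\mu(\hat\mu\otimes1)-\hat\mu(1\otimes\hat\mu)$ and $\hat\mu-\hat\mu\circ\mathrm{flip}$ have zero chain maps. So they are maps of spectra
$$E\wedge E\wedge E\to\fib(c)\ ,\qquad E\wedge E\to\fib(c)\ .$$
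The operations induced by these maps take values in the subgroup $J^*(M)$ of $\fib(c)^*(M)$, and they are $\theta$ and $\kappa$.

\subsubsection{}\label{proofmain}
We now prove Theorem \ref{main}.

An associative and graded commutative product always has a unit. Indeed, choose $w\in\hat E^0(*)$ with $Iw=1$ and $Rw=1$. Multiplication by $w$ induces the identity on $\im(a)$ and on $E$, so it is bijective. Let $\hat 1\in\hat E^0(*)$ solve $w\cup\hat1=w$. Then $w\cup(\hat1\cup x)=w\cup x$, and hence $\hat1\cup x=x$ for all $x$. Moreover $I\hat1=1$ and $R\hat1=1$. If $o(E,A,c)=0$, then by \eqref{change} some stable product has $\theta=0$ and $\kappa=0$. It therefore defines a multiplicative smooth extension.

Conversely, let $\hat E$ be a multiplicative smooth extension. By Lemma \ref{basic} there is a class $\hat e\in\hat E^1(S^1)$ with $I\hat e=e$, $R\hat e=dt$ and $i^*\hat e=0$. Then $\sigma x:=x\times\hat e$ is a suspension. The given product is stable because it is associative and graded commutative. Hence $o(E,A,c)=0$, which proves (1). The integration associated with $\sigma$ satisfies the projection formula by \eqref{decomp} and \eqref{arule}. This proves (3).

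For (2) we fix $(\hat E,\sigma)$. By the preceding argument and Theorem \ref{additive}, every multiplicative smooth extension is isomorphic to $\hat E$ with an associative and graded commutative stable product. By \eqref{change} the symmetric cocycles in $\cC^2$ act freely and transitively on these products. For $\gamma\in\cC^1$ the automorphism $x\mapsto x+a(\gamma(Ix))$ is multiplicative from $\cup$ to $\cup'$ exactly if $\cup=\cup'_{\delta\gamma}$. It remains to show that an isomorphism $\Phi\colon(\hat E,\cup)\to(\hat E,\cup')$ can be replaced by one which commutes with $\sigma$.

Let $\hat1$ and $\hat1'$ be the two units. By stability $\sigma$ is the $\cup$-multiplication by $\sigma\hat1$, and also the $\cup'$-multiplication by $\sigma\hat1'$. The difference $\Phi(\sigma\hat1)-\sigma\hat1'$ is annihilated by $I$, $R$ and $i^*$. So it equals $a(\sigma\epsilon)$ for some $\epsilon\in J^0(*)$. Since $\epsilon$ has degree zero, $x\mapsto|x|\,\epsilon\cdot x$ is a derivation from $E$ to $J$. Therefore
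$$\Psi(x):=x-|x|\,a(\epsilon\cdot Ix)$$
is an automorphism of $(\hat E,\cup')$. We have $\epsilon\cdot e=\sigma\epsilon$ and thus $\Psi\Phi(\sigma\hat1)=\sigma\hat1'$. Hence $\Psi\Phi$ commutes with $\sigma$. \qed

\subsection{Change of coefficients}

\subsubsection{}
Let $(E,B,c)$ be a multiplicative datum with $V=H^*(B)$. Choose $f_1$ and $f_2$ as in \ref{mthree}. The equivalence $H(f_1)$ turns $c$ into a map $E\to HV$ and gives a multiplicative datum $(E,V,c)$. Both data have the same group $\cO$.

\begin{prop}\label{transfer}
We have $o(E,V,c)=o(E,B,c)+[\bar m_3,0]$.
\end{prop}

\begin{proof}
Let $\hat E_B$ be a smooth extension of $(E,B,c)$ with a suspension and a stable product $\cup$. We extend $f_1$ and $f_2$ to forms by the Koszul rule. Then $f_1\colon\Omega(M,V)\to\Omega(M,B)$ is an injective quasi-isomorphism.

Let $\hat E_V\subseteq\hat E_B$ consist of the classes whose curvature lies in the image of $f_1$. With $f_1^{-1}R$, $I$, $af_1$ and $\sigma$ this is a smooth extension of $(E,V,c)$ with suspension. The only point to check is exactness at $\hat E_V$. If $a(\alpha)\in\hat E_V$, then $d\alpha\in\im(f_1)$. Since the cokernel of $f_1$ is acyclic, we get $\alpha\in\im(f_1)+\im(d)$, as required.

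For $x,y,z\in\hat E_V(M)$ with curvatures $f_1\omega$, $f_1\eta$, $f_1\zeta$ we define
$$x*y:=x\cup y+a(f_2(\omega,\eta))\ .$$
As $\omega$ and $\eta$ are closed, $R(x*y)=f_1(\omega\wedge\eta)$. So $*$ is a product on $\hat E_V$, and it is stable by the Koszul rule. Since $f_2$ is graded symmetric, $*$ has the same commutator as $\cup$. By \eqref{arule} the associators of $*$ and $\cup$ differ by the image under $a$ of
$$f_2(\omega,\eta)\wedge f_1\zeta+f_2(\omega\wedge\eta,\zeta)-(-1)^{|\omega|}f_1\omega\wedge f_2(\eta,\zeta)-f_2(\omega,\eta\wedge\zeta)\ .$$
This is the extension of \eqref{m3} to forms. It represents $\bar m_3(Ix,Iy,Iz)$.
\end{proof}

\subsubsection{}
We deduce Theorem \ref{einfty}. If $E$ is a commutative ring spectrum and $c\colon E\to E\wedge H\R\simeq HB$ is the canonical map, then $(E,B,c)$ is a commutative algebra in $\cD$. We can use its multiplication as $\hat\mu$ and get $o(E,B,c)=0$. This is Bunke's theorem. Proposition \ref{transfer} now gives $o(E,V,c)=[\bar m_3,0]$. \qed

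\subsection{Non-compact manifolds}\label{noncompact}

\subsubsection{}
We now admit all second countable finite-dimensional manifolds, in the definitions of smooth extensions and multiplicative data as well as in that of $\cC^n$. Forms in $\Omega(M,A)$ are only required to be locally finite sums of tensors.

\begin{theorem}
If $E^*$ is countable, then Theorems \ref{additive}, \ref{main}, \ref{einfty} and Corollary \ref{gap} hold for smooth extensions on all manifolds.
\end{theorem}

\begin{proof}
We replace finite complexes by countable finite-dimensional ones, and $\mathcal F$ by their Spanier--Whitehead category. In the proofs of these results, finiteness was used only in \ref{test} and in Lemma \ref{ext}. In \ref{test} we now attach countably many cells of bounded dimension, and the proof of Lemma \ref{vanish} is unchanged.

For Lemma \ref{ext} we represent $E$ by an $\Omega$-spectrum of countable $CW$-complexes $E_r$ with cellular structure maps. Let $W_r$ be the $2r$-skeleton of $E_r$, and let $h_r$ be the functor on $\mathcal F$ represented by $\Sigma^{-r}W_r$. By cellular approximation $h_E$ is the colimit of the $h_r$. The telescope resolution of this colimit gives
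$$\Ext^1_{\mathcal A}(h_E,J)\cong{\lim_r}^1\,\tilde J^r(W_r)\ .$$
This is a quotient of $\lim^1_r\tilde H^{r-1}(W_r,V)$. The latter group vanishes, because the tower is obtained by applying the exact functor $\Hom(-,V)$ to a direct system of graded rational vector spaces.
\end{proof}

\section{Theories without a multiplicative smooth extension}\label{examples}

\subsection{A constraint on Massey products}

\subsubsection{}
The arguments of this section use only the axioms and Lemma \ref{basic}. Let $n\ge2$, and let $Z$ be a pointed manifold which thickens the Moore space $S^1\cup_nD^2$. We represent the inclusion of the circle and the collapse onto the top cell by smooth pointed maps $j\colon S^1\to Z$ and $q\colon Z\to S^2$ with $qj$ constant. For $g\in E^*$ let $s(g)\in\tilde E^{*+2}(S^2)$ be the double suspension.

Let $x',y',z'\in A$ be cocycles whose products $x'y'$ and $y'z'$ are exact. Recall that their Massey product consists of the classes of the cocycles
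\begin{equation}\label{rho}
\rho=\alpha_1z'-(-1)^{|x'|}x'\alpha_2\ ,\qquad\text{where}\quad d\alpha_1=x'y',\quad d\alpha_2=y'z'\ .
\end{equation}

\begin{lem}\label{moore}
Assume that the multiplicative datum $(E,A,c)$ has a smooth extension with an associative product. Let $x,y,z,g\in E^*$ and $u\in\tilde E^*(Z)$ satisfy
$$xy=0\ ,\qquad j^*u=\sigma(yz)\ ,\qquad xu=q^*s(g)\ .$$
Then there are cocycles $x',y',z'$ representing $c(x),c(y),c(z)$, and a cocycle $\rho$ as in \eqref{rho}, with
$$[\rho]\in\pm\tfrac1n\,c(g)+c(E^*)\ .$$
Equal classes among $x,y,z$ can be given equal representatives.
\end{lem}

\begin{proof}
Choose lifts $\hat x,\hat y,\hat z\in\hat E(*)$ with curvatures $x',y',z'$. Since $xy=0$ we have $\hat x\cup\hat y=a(\alpha_1)$, and then $d\alpha_1=x'y'$. The existence of $u$ implies that $n\,yz=0$, so $y'z'=d\alpha_2$ for some $\alpha_2$. The class $\hat w:=\hat y\cup\hat z-a(\alpha_2)$ is flat. Associativity and \eqref{arule} give
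$$\hat x\cup\hat w=a(\rho)\ .$$

Call a smooth class \emph{reduced} if it vanishes at the base point. Since $\tilde H^*(Z,V)=0$, every class in $\tilde E^*(Z)$ has a unique reduced flat lift. Let $\hat u$ be that of $u$. Let $\hat e\in\hat E^1(S^1)$ be a reduced lift of $e$ with curvature $dt$.

Both $j^*\hat u$ and $\hat w\times\hat e$ are reduced flat lifts of $\sigma(yz)$. So they differ by $a(\alpha_0\wedge dt)=a(\alpha_0)\times\hat e$ for a cocycle $\alpha_0\in A$. After changing $\alpha_2$ by $\alpha_0$ we may assume that they are equal. Using associativity again we get
\begin{equation}\label{first}
j^*(\hat x\cup\hat u)=(\hat x\cup\hat w)\times\hat e=a(\rho\wedge dt)\ .
\end{equation}

We calculate this class in a second way. Let $g'$ be a cocycle representing $c(g)$, and let $\nu$ be a volume form of total volume one on $S^2$. Let $\hat s$ be a reduced lift of $s(g)$ with curvature $g'\otimes\nu$. We can write $q^*\nu=d\lambda$. Stokes' theorem on the two-cell of $Z$ gives $n\int_{S^1}j^*\lambda=\pm1$.

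The class $q^*\hat s-(-1)^{|g|}a(g'\otimes\lambda)$ is a reduced flat lift of $q^*s(g)=xu$. It is therefore equal to $\hat x\cup\hat u$. Since $qj$ is constant, we obtain
\begin{equation}\label{second}
j^*(\hat x\cup\hat u)=a(\pm\tfrac1n\,g'\wedge dt)\ .
\end{equation}
By \eqref{first} and \eqref{second} the class of $(\rho\mp\frac1ng')\wedge dt$ lies in $c(E^*(S^1))$. Integration over $S^1$ gives the assertion.
\end{proof}

\subsubsection{}\label{bockstein}
In our examples $E^*(M)$ is the cohomology of $K\otimes C^*(M;\Z)$, where $K$ is a complex of torsion-free groups with a product. The reduced cellular cochains of $Z$ form a shifted free resolution of $\Z/n$. So $\tilde E^{k+2}(Z)\cong H^k(K/n)$ as $E^*$-modules. Up to sign, $q^*s$ is the reduction modulo $n$, and $j^*$ is the Bockstein map followed by $\sigma$.

The conditions on $u$ in Lemma \ref{moore} can thus be met, with $g$ replaced by $\pm g$, if there is a class $\zeta\in H^*(K/n)$ with Bockstein $yz$ such that $x\zeta$ is the reduction of $g$.

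\subsection{The examples}

\subsubsection{}
We prove Theorem \ref{counter}(1). The group $H^*(X_1;\Z)$ is free. By the K\"unneth formula, its graded tensor product with the ring of differential characters is a multiplicative smooth extension.

Let now $n\ge2$ and $X:=X_n$. Let $x,y\in H^1(X;\Z)$ be the pull-backs of a basis of $H^1(T^2;\Z)$. The Gysin sequence shows that they form a basis and that $xy$ has order exactly $n$. Moreover $x^2=y^2=0$. Hence $V^1\cdot V^1=0$ in $V=H^*(X;\R)$.

Choose $\zeta\in H^1(X;\Z/n)$ with Bockstein $xy$. The Bockstein of $x\zeta$ is $\pm x^2y=0$, so $x\zeta$ is the reduction of a class $g\in H^2(X;\Z)$. The class $\zeta$ is non-zero on the fibre. Otherwise it would come from $T^2$ and have trivial Bockstein. Since $xy$ is Poincar\'e dual to the fibre, we get
\begin{equation}\label{pairing}
\langle gy,[X]\rangle\equiv\langle x\zeta y,[X]\rangle\equiv\pm\langle\zeta,[\text{fibre}]\rangle\not\equiv0\pmod n\ .
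\end{equation}

Suppose that some smooth extension of the canonical datum has an associative product. By \ref{bockstein} we can apply Lemma \ref{moore} to the triple $(x,x,y)$. Here $A=V$ and $\alpha_1,\alpha_2\in V^1$, so that $\rho=0$. Hence $\frac1nc(g)\in c(E^*)$. This means that $g$ is divisible by $n$ modulo torsion, in contradiction to \eqref{pairing}. \qed

\subsubsection{}
We prove Theorem \ref{counter}(2). Let $K$ be the free graded abelian group with the following basis:
$$\begin{array}{c|ccccccc}
\text{element}&1&x&z&v&w&g&h\\\hline
\text{degree}&0&2&4&5&6&7&9
\end{array}$$
We set $dv:=2w$ and let $d$ vanish on the other basis elements. We define a graded commutative product with unit $1$ by
$$xz=zx=w\ ,\qquad xv=vx=g\ ,\qquad xg=gx=2h\ ,$$
all other products of basis elements different from $1$ being zero. The Leibniz rule holds, since these products are cocycles and $w$ annihilates all basis elements except $1$.

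The associator $K^{\otimes3}\to K$ sends $v\otimes x\otimes x$ to $2h$ and $x\otimes x\otimes v$ to $-2h$. It vanishes on all other basis tensors. It is null-homotopic by the homotopy which sends $w\otimes x\otimes x$ to $h$, sends $x\otimes x\otimes w$ to $-h$, and vanishes on the other basis tensors. Therefore the Eilenberg--MacLane spectrum $E$ of $K$ is a homotopy associative and homotopy commutative ring spectrum. We have $E^7=\Z g$ and $E^9=\Z h$.

Let $(E,A,c)$ be a multiplicative datum with $c(h)\ne0$, and suppose that it has a smooth extension with an associative product. We have $x^2=0$. The class of $v$ in $H^*(K/2)$ has Bockstein $w=xz$, and its product with $x$ is the reduction of $g$. Lemma \ref{moore}, applied with $n=2$ to the triple $(x,x,z)$, gives
$$\rho=\alpha_1z'-x'\alpha_2\ ,\qquad d\alpha_1=x'^2\ ,\qquad d\alpha_2=x'z'\ ,$$
with $[\rho]=(\frac12+k)\,c(g)$ for an integer $k$. It follows that
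$$c(x)[\rho]=(1+2k)\,c(h)\ne0\ .$$
On the other hand, $x'$ is central and $\alpha_1$ has odd degree, so that
$$d(\alpha_1\alpha_2)=x'^2\alpha_2-\alpha_1x'z'=-x'\rho\ .$$
Hence $c(x)[\rho]=0$, a contradiction. \qed

\end{document}
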